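# Two-dimensional compressible Couette flow is stable under perturbations of size $\nu^{5/6}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Couette flow for the two-dimensional isentropic Navier–Stokes equations is nonlinearly stable under $H^4$ perturbations of size $\varepsilon_0\nu^{5/6}$. The best previous result allowed size $\varepsilon_0\nu$, which had been predicted to be optimal. For integrable data we bound the mean streamwise velocity uniformly in time and viscosity. We also show that $5/6$ is exactly the exponent at which the nonzero modes stop following the linear dynamics.

## 1. Introduction

On $\mathbb T\times\mathbb R$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider
$$\partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\qquad \rho(\partial_t+\mathbf u\cdot\nabla)\mathbf u+\nabla P(\rho)=\nu\Delta\mathbf u+(\mu-\nu)\nabla\operatorname{div}\mathbf u .$$
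As in [7], $P$ is smooth near $1$, $P'(1)=1$, and $\nu\le\mu\le K\nu$ for a fixed $K$. Put
$$n=\rho-1,\qquad v=\mathbf u-(y,0),\qquad \omega=\partial_xv_2-\partial_yv_1,\qquad \varepsilon=\|(n,v)(0)\|_{H^4}.$$
We write $\bar f$ for the $x$-average, $f_{\ne}=f-\bar f$, and $\|\cdot\|$ for the $L^2$ norm. The transition threshold problem asks for the smallest $\beta$ such that perturbations of size $o(\nu^\beta)$ are stable.

### Previous results

- Antonelli, Dolce and Marcati [1] treated the linearized problem. The nonzero modes can grow by a factor $\nu^{-1/6}$, and then decay at rate $\nu^{1/3}$.
- Huang, Li and Xu [4] proved $\beta\le 11/3$.
- Li, Wang and Zhang [7] proved $\beta\le1$ in $H^4$. To my knowledge this is the best known bound. On the basis of formal asymptotics they predicted that it is sharp. Their Remark 1.3 derives the exponent $5/6$ by power counting, and then argues that it is insufficient because the nonzero modes lose a further $\nu^{1/6}$.
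- In three dimensions, Li, Wang, Xu and Zhang [8] proved $\beta\le3/2$.

### New results

**Theorem 1.** There are $\varepsilon_0,\nu_0,c,C>0$, depending only on $P$ and $K$, such that if $\nu\le\nu_0$ and $\varepsilon\le\varepsilon_0\nu^{5/6}$, then the solution is global in $H^4$ and, for all $t\ge0$,
$$\sum_{i+j\le2}\|\partial_x^i(\partial_y+t\partial_x)^j(n,v,\omega)_{\ne}\|\le C\varepsilon\nu^{-1/6}e^{-c\nu^{1/3}t},\tag{1.1}$$
$$\|(\bar n,\bar v_2,\partial_y\bar v_1)\|\le C\varepsilon,\tag{1.2}$$
$$\|(n,v_{1\ne},v_2)\|_\infty+\nu^{1/3}\|\nabla(n,v)\|_\infty\le C\varepsilon\nu^{-1/6}.\tag{1.3}$$
The left side of (1.3) tends to $0$ as $t\to\infty$.

Thus $\beta\le5/6$, and the predicted extra loss does not occur. The next three statements concern the solutions of Theorem 1.

**Theorem 2.** If $I=\|(\bar n,\bar v_2)(0)\|_{L^1(\mathbb R)}<\infty$, then $\sup_t\|\bar v_1\|_\infty\le C(I+\varepsilon)$. No smallness of $I$ is required.

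**Theorem 3.** Let $(n^L,v^L)$ solve the linearized equations with the same data.

(a) For all $t$, $\|(n-n^L,v-v^L)_{\ne}\|\le C\varepsilon^2/\nu$.

(b) Suppose $P''(1)\ne-2$. There are a fixed profile of $H^4$ norm one and $c_*>0$ with the following property. If the datum is $\varepsilon$ times this profile, $\nu\le c_*$ and $\varepsilon\le c_*\nu^{5/6}$, then the norm in (a) is at least $c_*\varepsilon^2/\nu$ at $t=\nu^{-1/3}$.

Relative to the linear amplitude $\varepsilon\nu^{-1/6}$, the worst error is therefore comparable to $\varepsilon\nu^{-5/6}$. Linear theory describes the nonzero modes uniformly on a ball in $H^4$ if and only if its radius is $o(\nu^{5/6})$. We do not claim that larger data are unstable.

The theorem of [7] also bounds the mean by $C\varepsilon$ in $H^3$. That particular bound does fail for $\varepsilon\gg\nu$, because plane sound waves steepen. By Theorem 1, the steepening does not destabilize the flow.

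**Proposition 4.** Suppose $P''(1)\neq-2$ and $(n,v_1,v_2)(0)=\varepsilon(\varphi(y),0,\varphi(y))$, with a fixed normalized $\varphi\in C_c^\infty(\mathbb R)$. If $\nu\to0$ and $\varepsilon/\nu\to\infty$, then $\varepsilon^{-1}\sup_t\|(n,v_2)\|_{H^2}\to\infty$.

### Method

For the mean we use the central idea of [8], which builds on [4]. One treats the mean as a forced one-dimensional conservation law and cancels the lift-up term with the antiderivative of the density. The different speeds of the two sound families then substitute for time decay. The implementation in [8] expands around diffusion waves and is perturbative in $\varepsilon/\nu$, which is large here. We perform the cancellation exactly, in mass coordinates, and replace the expansion by a maximum principle. A Cole–Hopf transform of antiderivatives also appears in [9].

For the nonzero modes we use the good unknown and cross terms of [1], and bounded multipliers of the type used in [2]. We weight the acoustic energy by the inverse frequency, as in the classical wave action. The nonlinearity is a divergence up to harmless terms. Its derivative cancels this weight, which avoids the commutator that causes the loss in [7].

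The exponent $5/6$ is also what one obtains by equating $\nu^{-1/3}$ with the steepening scale $\varepsilon^{-2/5}$ of sheared sound waves in [3].

### Conventions

We use the classical local theory [6], which applies after the change of variable $x\mapsto x-ty$. Data in $H^4$ with $\|n\|_\infty$ small give a unique solution with $(n,v)\in C_tH^4$ and $v\in L^2_tH^5$. It continues while $\|n\|_\infty$ stays small and the $H^4$ norm stays bounded. Energy identities are justified by mollification.

Throughout, $h=\nu^{1/3}$ is small. Implicit constants are independent of $h$, $\varepsilon$ and $t$. A star denotes complex conjugation.

## 2. A frequency-wise energy inequality

Let $D=\partial_t+y\partial_x$, $\nabla^\perp=(-\partial_y,\partial_x)$, and
$$d=\operatorname{div}v,\quad w=\omega+n-\nu d,\quad V=\bar v_1,\quad \tilde v=v-Ve_1,\quad U=(n,\tilde v).$$
Note that $\partial_yV=-\bar\omega$. Put $Lv=\mu\nabla d+\nu\nabla^\perp\omega$ and $g=n/(1+n)$. Define $\varpi(n)=O(n^2)$ by $\varpi'=P'(1+n)/(1+n)-1$. The equations become
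$$\begin{gathered}Dn+d=f,\qquad Dv+v_2e_1+\nabla n-Lv=F,\\ Dw-\nu\Delta w+\nu(\mu-\nu)\Delta d-2\nu\partial_xv_2=G,\end{gathered}\tag{2.1}$$
where
$$f=-\operatorname{div}(nv),\qquad F=-v\cdot\nabla v-\nabla\varpi-gLv,\qquad G=\nabla^\perp\!\cdot F+f-\nu\operatorname{div}F.$$

For any planar field, $v\cdot\nabla v=\nabla|v|^2/2+\omega v^\perp$ and $\operatorname{div}(v\cdot\nabla v)=\operatorname{div}(dv-2v_2\nabla^\perp v_1)$. Hence
$$\mathbf F:=(f,F)=-V\partial_xU-\operatorname{div}\mathbf F^1+\mathbf F^0,\qquad G=-V\partial_xw+\operatorname{div}G^1,\tag{2.2}$$
with
$$\begin{aligned}
\mathbf F^1&=\big(n\tilde v,\ (\tfrac12|\tilde v|^2+\varpi)\,\mathrm{Id}\big),\qquad
\mathbf F^0=\big(0,\ -\omega_{\ne}\tilde v^\perp+\bar\omega v_2e_1-gLv\big),\\
G^1&=-w\tilde v-2\nu v_2\nabla^\perp v_1-\mu d\,\nabla^\perp g-\nu g\nabla\omega+\nu\nabla\varpi+\nu gLv .
\end{aligned}$$

Let $\zeta=(k,\xi)$ be the frequency and $r=|\zeta|$. A dot denotes $\partial_t-k\partial_\xi$. Set
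$$\sigma=\dot r/r=-k\xi/r^2,\qquad \iota=k^2/r^2,\qquad \gamma=\sigma/r-\mu r,\qquad a=\hat d/r .$$
Then $\hat\omega=\hat w-\hat n+\nu ra$, and (2.1) gives
$$\begin{gathered}\dot{\hat n}=-ra+\hat f,\qquad \dot a=r\hat n+\gamma ra-\frac{2\iota}{r}\hat\omega+\frac{i\zeta\cdot\hat F}{r},\\ \dot{\hat w}=-\nu r^2\hat w+\nu(\mu-\nu)r^3a+2i\nu k\hat v_2+\hat G .\end{gathered}\tag{2.3}$$

Let $r_k=|k|^{1/3}/h$ and $\nu_k=h|k|^{2/3}$. For a constant $K_0\geq8$ to be fixed, define
$$p=1+\frac{r_k}{r},\qquad M=\exp\Big(K_0\arctan\frac\xi k+K_0\arctan\frac{\xi\operatorname{sgn}k}{r_k}\Big),$$
with $M=1$ for $k=0$. The energy is given by
$$X^2=|\hat n|^2+|a|^2,\qquad \mathsf e=X^2+\gamma\operatorname{Re}(\hat na^*),$$
$$\mathsf Q=M(p\,\mathsf e+h^{-1}|\hat w|^2),\qquad \mathsf E=\mathsf Q+h^4r^2|\hat U|^2 .$$
We regard $\mathsf Q$ as a Hermitian form in $(\hat U,\hat w)\in\mathbb C^4$. To measure dissipation, set
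$$Y=pX^2+h^{-1}|\hat w|^2,\qquad \mathsf D=(\nu_k+\nu r^2)Y+\nu h^4r^4|\hat{\tilde v}|^2,$$
$$\mathsf N=(1+|k|^{1/3}+hr)(|\hat U|+h^{-1/2}|\hat w|)+\nu r^2|\hat{\tilde v}| .$$

**Lemma 5.** For a suitable $K_0$ and small $h$, we have $|\hat U|^2\lesssim Y$ and $\mathsf E\approx Y+h^4r^2|\hat U|^2$. Solutions of (2.1), with arbitrary forcing, satisfy
$$\dot{\mathsf E}+c\mathsf D\le \mathsf F_1+\mathsf F_2,\tag{2.4}$$
where
$$\mathsf F_1=2\operatorname{Re}\mathsf Q\big((\hat U,\hat w),(\hat{\mathbf F},\hat G)\big),\qquad \mathsf F_2=2h^4r^2\operatorname{Re}(\hat U^*\cdot\hat{\mathbf F}).$$

*Proof.* Let $k\ne0$, so that $r\ge1$, $|\sigma|\le\frac12$ and $p\le2/h$. Since $|\hat v|^2=|a|^2+|\hat\omega|^2/r^2$, we have $|\hat U|^2\lesssim X^2+|\hat w|^2\le Y$. Also
$$|\mathsf e-X^2|\le\tfrac12X^2+\mu^2r^2|a|^2,\qquad p\mu^2r^2|a|^2\lesssim h^5r^2|\hat{\tilde v}|^2.\tag{2.5}$$
This gives the equivalence for $\mathsf E$.

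It suffices to prove (2.4) with zero forcing. By (2.3),
$$\dot{\mathsf e}=\gamma r\,\mathsf e+\dot\gamma\operatorname{Re}(\hat na^*)-\frac{2\iota}r\operatorname{Re}\big(\hat\omega^*(2a+\gamma\hat n)\big).$$
Here $|\dot\gamma|\le2\iota+\mu|k|\le3\iota+\mu^2r^2$. After multiplication by $p$, the last two terms are $O((\iota+\nu^2r^2)Y)$, with a constant independent of $K_0$.

With $s=r/r_k$ we have $\nu r^2=\nu_ks^2$, and
$$\frac{\dot p}p+\gamma r=\frac{\sigma r}{r+r_k}-\mu r^2\le\nu_k-\nu r^2,$$
$$-\frac{\dot M}M=K_0\Big(\iota+\frac{|k|r_k}{r_k^2+\xi^2}\Big)\ge K_0\iota+\frac{8\nu_k}{1+s^2}.$$
Since $8/(1+s^2)+s^2/2\ge2$, both $Mp\,\mathsf e$ and $M|\hat w|^2$ are damped at rates between $K_0\iota+\nu_k+\frac12\nu r^2$ and $CK_0(1+\nu r^2)$. Fix $K_0$ large enough to absorb the $O(\iota Y)$ term. Directly from (2.1),
$$(r^2|\hat U|^2)^{\textstyle\cdot}\le Cr^2|\hat U|^2-2\nu r^4|\hat{\tilde v}|^2 .$$
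The remaining errors, including the one from (2.5), are bounded by multiples of
$$(1+\nu r^2)h^5r^2|\hat{\tilde v}|^2,\quad \nu^2r^2Y,\quad h^{-1}(\nu^2r^3+\nu|k|)|\hat{\tilde v}||\hat w|,\quad h^4r^2|\hat U|^2.$$
Each is $O(h^{1/2}\mathsf D)$, and so is absorbed.

For $k=0$ we have $|\hat U|=X$. The same computation applies with $\sigma=\iota=\nu_k=0$ and $p=M=1$. ∎

We record three consequences of the definitions. First,
$$h(\mathsf E+\mathsf N^2)\lesssim\mathsf D\quad(k\ne0),\qquad h\mathsf N^2\lesssim \mathsf D+hY\quad(k=0).\tag{2.6}$$

Second, $p(1+r)|\hat U|\lesssim\mathsf N/h$. Therefore any forcing of the form $(-\operatorname{div}\mathbf F^1+\mathbf F^0,\ \operatorname{div}G^1+G^0)$ satisfies
$$|\mathsf F_1|\lesssim h^{-1}\mathsf N\Big((1+\nu r)|\hat{\mathbf F}^1|+|\hat{\mathbf F}^0|+h^{-1/2}|(\hat G^1,\hat G^0)|\Big).\tag{2.7}$$

Third, the matrix of $\mathsf Q$ satisfies
$$|k\partial_\xi\mathsf Q|\lesssim h^{-1}|k|^{2/3}+h^2k^2.\tag{2.8}$$
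Indeed, its entries are combinations of $M/h$, of $\mu Mp\zeta$, and of $Mp$ times polynomials in $\zeta/r$ and $\sigma/r$. The operator $k\partial_\xi$ maps $\zeta/r$ and $\sigma/r$ to bounded symbols. Moreover $|k\partial_\xi p|\le p|k|/r$ and $|k\partial_\xi M|\lesssim\min(|k|^{2/3},k^2/r)$.

## 3. The nonlinear estimate

### 3.1 The norm

Let $\lambda=e^{\kappa ht}$ and $\eta=\xi+kt$, and set
$$\Lambda^2=\lambda^6k^2+\lambda^{-2}\eta^2+\kappa^2h^2\xi^2,\qquad \ell^2=\lambda^{-2}+\kappa^2h^2,\qquad A=\ell^{-1/2}\Lambda^3 .$$
Then $|\dot A|\le11\kappa hA$. By (2.6), we can fix $\kappa\in(0,1)$ so that $2|\dot A/A|\mathsf E\le\frac c2\mathsf D$ for $k\ne0$.

At each time $\Lambda$ is a norm in $\zeta$, and $|k|+hr\lesssim\Lambda$. For $k=0$ it equals $\ell|\xi|$. We identify symbols with Fourier multipliers and write
$$[\phi]=\|A\phi\|,\qquad \|\phi\|_{\mathcal F}=\|\hat\phi\|_{L^1}.$$

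The seminorm $[\phi]$ is comparable to $\ell^{-1/2}\sum_{i=1}^3\|\Gamma_i^3\phi\|$ for three constant vector fields $\Gamma_i$. The Gagliardo–Nirenberg inequality along each field gives the Moser estimates
$$[\phi\psi]\lesssim\|\phi\|_\infty[\psi]+[\phi]\|\psi\|_\infty,\qquad [\Xi(\phi)]\lesssim[\phi]\tag{3.1}$$
for smooth $\Xi$ and bounded, possibly vector-valued, $\phi$.

For $k\neq0$ we have $\int\Lambda^{-4}d\xi\lesssim\lambda^{-8}|k|^{-3}$. Cauchy–Schwarz therefore gives the first two of the following bounds, and the third is the definition:
$$\|\Lambda\phi_{\ne}\|_{\mathcal F}\lesssim\lambda^{-4}[\phi],\quad \|(1+\Lambda)\bar\phi\|_{\mathcal F}\lesssim h^{-1/2}\|\bar\phi\|+[\phi],\quad \|\partial_y^3\bar\phi\|=\ell^{-5/2}[\bar\phi].\tag{3.2}$$

### 3.2 The bootstrap quantity

Put $\mathcal E=\sum_k\int A^2\mathsf E\,d\xi$ and $N^2=\sum_k\int A^2\mathsf N^2d\xi$. With suprema and integrals over $[0,T]$, define
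$$S_0^2=\sup\big(\|\bar U\|^2+\|\bar w\|_{H^1}^2\big)+\nu\!\int\!\big(\|\partial_y\bar U\|^2+\|\partial_y\bar w\|_{H^1}^2\big)dt,$$
$$S_1^2=h\sup\mathcal E+h^2\!\int\! N^2dt,\qquad S=S_0+S_1,\qquad \delta=h^{-5/2}S .$$
At $T=0$ we have $S\lesssim\varepsilon$. We assume that $\delta$ is small and prove that $S\lesssim\varepsilon$.

By Lemma 5, and by interpolation between $\|\bar U\|\lesssim S$ and $\|\partial_y^3\bar U\|\lesssim h^{-3}S$,
$$[U]+h^2[\nabla U]+h^{-1/2}[w]\lesssim\delta h^2,\qquad \|\partial_y^j\bar U\|\lesssim h^{-j}S\quad(j\le3).\tag{3.3}$$
Splitting frequencies at $|\xi|=1/h$ gives
$$\|(\bar w,h\partial_y\bar w)\|_{\mathcal F}\lesssim\|\bar w\|_{H^1}+h^{5/2}\|\partial_y^3\bar w\|\lesssim S.$$
Applying (3.2) to $U$, $\nabla U$ and $w_{\neq}$, we conclude that
$$\|(U,\ \Lambda U,\ \nu\nabla^2U,\ h^{-1/2}w,\ h^{1/2}\nabla w)\|_{\mathcal F}\lesssim\delta h^2.\tag{3.4}$$

Call $\phi$ *admissible* if $\|\phi\|_\infty\lesssim\delta h^2$ and $[\phi]\lesssim N$. The functions
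$$U,\quad h\nabla U,\quad \nu\nabla^2\tilde v,\quad h^{-1/2}w,\quad h^{1/2}\nabla w$$
and their means are admissible. Since $\omega=w-n+\nu d$, so are $\omega$, $\bar\omega$, $h\nabla v$, $h\nabla\omega$ and $Lv$.

By (3.1), multiplication by a smooth function of $n$ preserves admissibility. Also, a product of two admissible functions has seminorm $O(\delta h^2N)$. Inspecting the terms in (2.2), we obtain
$$[\mathbf F^1]+h[\nabla\mathbf F^1]+[\mathbf F^0]+h^{-1/2}[G^1]\lesssim\delta h^2N.\tag{3.5}$$

Because $\Lambda$ is a norm,
$$|\Lambda^3(\zeta_1+\zeta_2)-\Lambda^3(\zeta_2)|\lesssim\Lambda^3(\zeta_1)+\Lambda(\zeta_1)\Lambda^2(\zeta_2).$$
Young's inequality then gives the commutator bounds
$$\begin{aligned}\|A(\tilde v\cdot\nabla\phi)-\tilde v\cdot\nabla A\phi\|&\lesssim N\|\nabla\phi\|_{\mathcal F}+\delta h[\phi],\\ \|A(V\partial_x\phi)-V\partial_xA\phi\|&\lesssim([V]+\|\Lambda V\|_{\mathcal F})[\phi]\lesssim\delta h^2[\phi].\end{aligned}\tag{3.6}$$
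In the last step we used $[V]\lesssim\|\bar\omega\|+[\omega]\lesssim\delta h^2$ and $\|\Lambda V\|_{\mathcal F}\lesssim\|\bar\omega\|_{\mathcal F}$.

### 3.3 The weighted energy

**Lemma 6.** If $\delta$ is small, then
$$\mathcal E'+chN^2\le Ch^2\|\partial_y\bar U\|^2+Ch^3\|\partial_y^2\bar w\|^2.\tag{3.7}$$
Consequently $S_1\lesssim\varepsilon+S_0$.

*Proof.* Multiply (2.4) by $A^2$ and integrate in frequency.

*The term $\mathsf F_1$.* Let $\mathbf Y=A(U,w)$. By (2.7), (3.5) and (3.6), everything except the forcing $-V\partial_x\mathbf Y$ contributes $O(\delta hN^2)$.

The operator $V\partial_x$ is skew-adjoint. The remaining contribution is therefore a quadratic form in $\hat{\mathbf Y}$ whose kernel is a constant multiple of
$$k\,\big(\mathsf Q(k,\xi)-\mathsf Q(k,\xi')\big)\hat V(\xi-\xi').$$
By (2.8), it is $O(h^{-1}\|\bar\omega\|_{\mathcal F}N^2)=O(\delta hN^2)$.

*The term $\mathsf F_2$.* Its integral is $2h^4\langle A\nabla U,A\nabla\mathbf F\rangle$, and $[\nabla U]\lesssim N/h$. By skew-adjointness and (3.6), the part $V\partial_xU$ contributes
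$$\lesssim h^4[\nabla U]\big(\delta h^2[\nabla U]+[\bar\omega\,\partial_xU]\big)\lesssim\delta h^4N^2 .$$
After an integration by parts, the rest of $F$ contributes
$$\lesssim h^4[\nabla^2\tilde v]\big([\nabla\mathbf F^1]+[\mathbf F^0]\big)\lesssim\delta h^2N^2.$$
For the rest of $f$, write
$$\partial_j\operatorname{div}(n\tilde v)=\tilde v\cdot\nabla\partial_jn+\big(\partial_j\tilde v\cdot\nabla n+d\,\partial_jn+n\,\partial_jd\big).$$
The bracket has seminorm $O(\delta N/h)$. By (3.4) and (3.6), commuting $A$ with the first term costs the same amount in $L^2$. What remains is a transport term, bounded by $\|d\|_\infty[\nabla n]^2$ after integration by parts. Altogether $\mathsf F_2$ contributes $O(\delta h^2N^2)$.

*The dissipation.* For $k\ne0$, the choice of $\kappa$ and (2.6) leave the damping $chA^2\mathsf N^2$.

For $k=0$ we must also control $hA^2Y$. Here $\partial_tA^2=-5\kappa h(\lambda\ell)^{-2}A^2\le0$. If $\lambda^{-1}\ge\kappa h$, this term controls $hA^2Y$. If $|\xi|\ge1/h$, then $A^2\mathsf D$ controls it. In the remaining case $\ell\lesssim h$ and $h|\xi|\le1$, so
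$$hA^2Y\lesssim h^6\xi^6\big(|\hat U|^2+h^{-1}|\hat w|^2\big)\le h^2\xi^2|\hat U|^2+h^3\xi^4|\hat w|^2.$$

Absorbing $O(\delta hN^2)$ proves (3.7). Multiplying by $h$ and integrating gives the bound on $S_1$. ∎

## 4. The mean flow and the proof of Theorem 1

### 4.1 Reduction to one dimension

Define mass-weighted averages by
$$(\mathcal V,u)=\overline{\rho v}/\bar\rho=\bar v+b,\qquad b=\overline{n_{\ne}v_{\ne}}/\bar\rho.$$
Then $\bar\rho_t+(\bar\rho u)_y=0$, so $dm=\bar\rho\,dy-\bar\rho u\,dt$ defines a mass coordinate. Let
$$\tau=1/\bar\rho-1,\qquad q(\tau)=P(\bar\rho)-P(1)=-\tau+O(\tau^2),\qquad z=(\tau,u).$$
Averaging the equations in conservative form gives, in the variables $(t,m)$,
$$\tau_t=u_m,\qquad u_t+q_m=(\mu\bar\rho u_m+R_2)_m,\qquad \mathcal V_t+u=(\nu\bar\rho\,\mathcal V_m+R_1)_m,\tag{4.1}$$
where
$$\begin{aligned}R_1&=\bar\rho b_1b_2-\overline{\rho v_{1\ne}v_{2\ne}}-\nu\partial_yb_1,\\ R_2&=\bar\rho b_2^2-\overline{\rho v_{2\ne}^2}-\mu\partial_yb_2+P(\bar\rho)-\overline{P(\rho)}.\end{aligned}$$

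By (3.3), $\|\bar n\|_{H^2}\lesssim1$. Hence the $H^j$ norms in $y$ and in $m$ are equivalent for $j\le3$, and $\|\partial_y\phi\|_{H^j}\approx\|\partial_m\phi\|_{H^j}$ for $j\le2$.

Suppose $\|\chi\|_\infty+[\chi]\lesssim1$. Then (3.1), (3.2) and $\ell^{-1}\le\lambda$ give
$$\|\overline{\chi\,\phi_{\ne}\psi_{\ne}}\|_{H^3}\lesssim\lambda^{5/2-4}[\phi][\psi].$$
Each of $b$, $\bar\rho b$, $\nu\partial_yb$, $\overline{\rho v_{i\ne}v_{2\ne}}$ and $P(\bar\rho)-\overline{P(\rho)}$ is a sum of such terms, with $\phi,\psi$ components of $U$ or $\nu\nabla U$. For the last one, use Taylor's formula. Thus $\mathcal R:=\|(b,R_1,R_2)\|_{H^3}\lesssim\min(N^2,\mathcal E)$, and
$$\|\mathcal R\|_{L^1_t\cap L^\infty_t}\lesssim h^{-2}S^2\le\delta S.\tag{4.2}$$
Since $\|\partial_y^3\bar U\|\lesssim h^{-5/2}N$, we also have
$$\|z\|_\infty+h\|z_m\|_\infty\lesssim\delta h^2,\qquad \nu h^4\int\|z_m\|_{H^2}^2dt\lesssim S^2.\tag{4.3}$$

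### 4.2 Sound waves

Let $\Pi(\tau)=-\int_0^\tau q\approx\tau^2$ and $\mathcal H=\frac12u^2+\Pi$. Then
$$\mathcal H_t+(qu)_m=(\mu\bar\rho uu_m)_m-\mu\bar\rho u_m^2+u\,\partial_mR_2.\tag{4.4}$$
Kanel's variable [5], $\tilde u=u-\mu\bar\rho\tau_m$, satisfies $\tilde u_t+q_m=\partial_mR_2$. Therefore
$$\frac d{dt}\int\big(\tfrac12\tilde u^2+\Pi\big)dm=\int\big(\mu\bar\rho q'\tau_m^2+\tilde u\,\partial_mR_2\big)dm .$$
Since $q'\approx-1$, these two identities and (4.2) give
$$\sup\|z\|^2+\nu\int\|z_m\|^2dt\lesssim\varepsilon^2+\delta^2S^2.\tag{4.5}$$

### 4.3 Cancellation of the lift-up term

Put $\theta=\mathcal V_m+\tau+\nu u_m$. Then
$$\bar\rho\theta=-\bar w+\partial_y(b_1+\nu b_2),\tag{4.6}$$
so $\|\theta\|_\infty\lesssim S$. By (4.1),
$$\theta_t=(\nu\bar\rho\theta+\nu J+R_1+\nu R_2)_{mm},\qquad J=-(\bar\rho\tau+q)+(\mu-\nu)\bar\rho u_m.$$
The function $\bar\rho\tau+q$ of $\tau$ vanishes to second order at $0$. The Moser estimates and (4.3) give
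$$\|(\bar n\theta+J)_m\|_{H^1}\lesssim\delta\|\theta_m\|_{H^1}+(\delta+h)h^2\|z_m\|_{H^2}.$$
The $H^1$ energy estimate for $\partial_t-\nu\partial_m^2$ now yields
$$\begin{aligned}\sup\|\theta\|_{H^1}^2+\nu\!\int\!\|\theta_m\|_{H^1}^2&\lesssim\varepsilon^2+\nu\!\int\!\|(\bar n\theta+J)_m\|_{H^1}^2+\Big(\int\mathcal R\Big)^2 .\end{aligned}$$
We absorb the term $\delta\|\theta_m\|_{H^1}$ on the left. By (4.2) and (4.3), the left side is then $O(\varepsilon^2+(\delta+h)^2S^2)$.

By (4.6), $\|\bar w\|_{H^1}\lesssim\|\theta\|_{H^1}+\mathcal R$ and
$$\|\partial_y\bar w\|_{H^1}\lesssim\|\theta_m\|_{H^1}+\delta h^2\|z_m\|_{H^1}+\mathcal R.$$
Together with (4.5), this proves $S_0\lesssim\varepsilon+(\delta+h)S$.

### 4.4 Conclusion

By Lemma 6, $S\lesssim\varepsilon+(\delta+h)S$. So there is $\delta_0>0$ such that $\delta\le\delta_0$ implies $S\le C\varepsilon$, and hence $\delta\le C\varepsilon_0$. Choose $\varepsilon_0$ small. Continuity in $T$ gives $S\le C\varepsilon$ on the whole interval of existence.

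The $L^2$ estimate for the last equation of (4.1) gives $\|V\|\lesssim\varepsilon(1+t)$. Since $\|\partial_yV\|=\|\bar\omega\|\lesssim\varepsilon$,
$$\|V\|_\infty\lesssim\varepsilon(1+t)^{1/2}.\tag{4.7}$$
With (3.3), the $H^4$ norm of $(n,v)$ is bounded on bounded time intervals. The solution is therefore global.

For $k\ne0$ we have $1+k^2+\eta^2\lesssim\lambda^{-1}A$, so (3.3) implies (1.1). The bound on $S_0$ and (3.3) imply (1.2), and (3.4) implies (1.3).

Finally, $\mathcal E\lesssim N^2/h$ is integrable in time. By (3.7), $\mathcal E'$ is bounded above by an integrable function. Hence $\mathcal E\to0$. Interpolation between $L^2$ and $\dot H^3$ gives $(\bar U,\bar w)\to0$ in $W^{1,\infty}$, and (3.2) handles the nonzero modes. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Define $\Phi,\Psi$ at $t=0$ as the integrals of $\tau,u$ over $(-\infty,m)$. They are $O(I+\varepsilon)$. Evolve them by
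$$\Phi_t=u,\qquad \Psi_t=\tau+\mu u_m+Q+R_2,\qquad Q=-(q+\tau)+\mu\bar nu_m.$$
Then $\Phi_m=\tau$ and $\Psi_m=u$, and both are bounded on bounded time intervals.

**Step 1: one sound family.** Let $z_\pm=\tau\pm u$ and $\mathcal L=\partial_t-\partial_m-\frac\mu2\partial_m^2$. From (4.1),
$$(\partial_t\mp\partial_m)z_\pm=\pm(\mu u_m+Q+R_2)_m.\tag{5.1}$$
Also $\mathcal L(\Phi+\Psi)=-\frac\mu2\partial_mz_-+Q+R_2$. Using the cross-family correction of [8], we obtain
$$\mathcal L\big(\Phi+\Psi-\tfrac\mu4z_-\big)=Q-\tfrac\mu4(q+\tau)_m+R_2+\tfrac\mu4\partial_mR_2+\tfrac{\mu^2}8\big(2\bar\rho u_m+\partial_mz_-\big)_m .$$
Let $\chi$ be the solution with zero data for which $\mathcal L\chi$ equals the last term. By the energy estimate and (4.3),
$$\sup\|\chi\|_{H^1}^2+\nu\int\|\chi_m\|_{H^1}^2\lesssim\nu^3\int\|z_m\|_{H^1}^2\lesssim h^2\varepsilon^2.$$
Hence the function
$$\alpha(t)=\|\chi_m\|_\infty^2+\nu^2\|z_m\|_\infty^2+\nu\|u_m\|^2+\mathcal R$$
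satisfies $\int_0^\infty\alpha\lesssim\varepsilon^2/h+\varepsilon\lesssim\varepsilon$. For $\Theta=\Phi+\Psi-\frac\mu4z_--\chi$ we have
$$|\mathcal L\Theta|\lesssim|z|^2+\alpha,\qquad |\Theta_m-z_+|^2\lesssim\alpha .$$

**Step 2: a barrier for the other family.** Let $\mathcal B=\int_m^\infty\mathcal H$, so that $0\le\mathcal B\lesssim\varepsilon^2$. By (4.4),
$$\mathcal L\mathcal B=\mathcal H+qu-\mu\bar\rho uu_m+\tfrac\mu2\mathcal H_m-\int_m^\infty\big(\mu\bar\rho u_m^2-u\,\partial_mR_2\big).$$
Because $\mathcal H+qu=\frac12z_-^2+O(|z|^3)$, it follows that
$$\mathcal L\mathcal B\ge\tfrac14z_-^2-C(z_+^2+\alpha).$$
For a large fixed $C_1$ and either sign, $W=\pm\Theta-C_1\mathcal B$ therefore satisfies
$$\mathcal LW\le-z_-^2+C(z_+^2+\alpha).$$
From $W_m=\pm\Theta_m+C_1\mathcal H$ we get $z_+^2\lesssim W_m^2+\alpha+|z|^4$. Since $\|z\|_\infty$ is small,
$$\mathcal LW\le C_2(W_m^2+\alpha).$$
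Thus $\exp\big(\frac{2C_2}\mu(W-C_2\int_0^t\alpha)\big)$ is a subsolution of $\mathcal L$, bounded on bounded time intervals. The maximum principle gives $\sup W(t)\le\sup W(0)+C\varepsilon$.

This shows that $\|\Phi+\Psi\|_\infty\lesssim I+\varepsilon$. The reflection $(m,u,\Phi)\mapsto(-m,-u,-\Phi)$ gives the same bound for $\Phi-\Psi$. Hence $\|\Phi\|_\infty\lesssim I+\varepsilon$.

**Step 3: the streamwise velocity.** Let $B=\mathcal V+\Phi+\nu u$. Then $B_m=\theta$ and
$$B_t=(\nu\bar\rho B_m)_m+(\nu J+R_1+\nu R_2)_m .$$
Write $B=B^1+B^2$, where $B^2$ has this source and zero data. By the maximum principle, $\|B^1\|_\infty\lesssim I+\varepsilon$.

The identity $\int\tau^4=-3\int\Phi\tau^2\tau_m$ gives $\|\tau^2\|\le3\|\Phi\|_\infty\|\tau_m\|$. So the energy estimate and (4.5) yield
$$\|B^2\|^2\lesssim\nu\int\|J\|^2+\Big(\int\mathcal R\Big)^2\lesssim(1+I)^2\varepsilon^2.$$
Averaging over unit intervals, we obtain
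$$\|B\|_\infty\le\|B^1\|_\infty+\|B^2\|+\|\theta\|\lesssim I+\varepsilon.$$
Since $V=B-\Phi-\nu u-b_1$, the theorem follows. ∎

## 6. Sharpness

### Proof of Theorem 3(a)

On $k\ne0$, the difference of the nonlinear and linear solutions solves (2.1) with zero data and the forcing (2.2). Include the terms $V\partial_xU=\partial_x(VU_{\ne})$ and $V\partial_xw=\partial_x(Vw_{\ne})$ in $\mathbf F^1$ and $G^1$. By (3.1) and (4.7), these enlarged fluxes satisfy
$$[\mathbf F^1]+[\mathbf F^0]+h^{-1/2}[G^1]\lesssim\varepsilon h^{-1/2}\lambda N .$$

Let $\mathsf E^\Delta,\mathsf N^\Delta$ refer to the difference. Since $1+hr\lesssim\Lambda$, (2.7) and the definition of $\mathsf F_2$ give
$$|\mathsf F_1|+|\mathsf F_2|\lesssim h^{-1}\mathsf N^\Delta\Lambda^2\big(|\hat{\mathbf F}^1|+|\hat{\mathbf F}^0|+h^{-1/2}|\hat G^1|\big).$$
Now use $\Lambda^2\lesssim\lambda^{-3}A$, (2.6) and Young's inequality:
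$$\sum_{k\ne0}\int\mathsf E^\Delta d\xi\lesssim\varepsilon^2h^{-4}\int N^2dt\lesssim\varepsilon^4h^{-6}.\qquad∎$$

### Proof of Theorem 3(b)

Let $T_0$ be large, and let $\varphi\ge0$ be a nonzero function in $C_c^\infty(-T_0-1,-T_0)$. Take real data with $x$-frequencies $\pm1$, with $v_1=0$ and
$$\hat n(1,\cdot)=\hat v_2(1,\cdot)=\varepsilon\varphi.$$
Normalize $\varphi$ so that the $H^4$ norm of the data is $\varepsilon$. The linear solution has no mode $k=2$, so it suffices to bound that mode of the nonlinear solution from below.

**Diagonalization.** Assume $h\le1/T_0$. We work on the characteristics $\xi=\eta-kt$ with $k\in\{1,2\}$, $\eta/k\in[-T_0-1,-T_0]$ and $t\le1/h$. There $r\approx t+T_0\lesssim1/h$, and
$$\zeta/r=-e_2+O(r^{-1}),\qquad |\gamma|\lesssim r^{-2},\qquad|\dot\gamma|\lesssim r^{-3}.$$
Also $h\mathsf E\approx r^{-1}X^2+|\hat w|^2$ and $|\hat G|\lesssim r|\hat{\mathbf F}|$. So (2.4) gives
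$$(r^{-1/2}X+|\hat w|)(t)\lesssim(r^{-1/2}X+|\hat w|)(0)+\int_0^tr|\hat{\mathbf F}|\,ds.\tag{6.1}$$

Let $c_\pm=\pm i+\gamma/2$ and $Z_\pm=\hat n+c_\pm a$. Since $-1+c_\pm\gamma-c_\pm^2=\gamma^2/4$, (2.3) gives
$$\dot Z_\pm=c_\pm rZ_\pm+O\big(r^{-3}(X+|\hat w|)\big)+\hat f+c_\pm\, i\zeta\cdot\hat F/r.\tag{6.2}$$
Put $E_k(t,\eta)=\exp\int_0^tc_+r\,ds$. Its modulus is comparable to $(1+t/T_0)^{1/2}$, and its argument is $\int_0^tr\,ds$. All constants so far are independent of $T_0$.

**The linear solution.** For $k=1$, (6.1) gives $X+|\hat w|\lesssim r^{1/2}\varepsilon\varphi$. Initially $(Z_+,Z_-)=\varepsilon\varphi\,((2,0)+O(T_0^{-2}))$. Apply Duhamel's formula to (6.2), and use $\hat v=-i\zeta a/r+O(|\hat\omega|/r)$. This gives
$$\hat U^L=\varepsilon\varphi(\eta)E_1(t,\eta)\big((1,0,1)+O(T_0^{-1})\big).\tag{6.3}$$

**The resonant term.** Let
$$\mathcal Q(U)=-i\frac\zeta r\cdot\widehat{n\tilde v}+\frac{c_+}2\big(|\tilde v|^2+\varpi''(0)n^2\big)^{\wedge},\qquad \varpi''(0)=P''(1)-1.$$
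By (6.3), at $k=2$ and up to a positive normalizing constant,
$$\mathcal Q(U^L)=i\varepsilon^2\int\Big(\frac{P''(1)+2}2+O(T_0^{-1})\Big)(\varphi E_1)(\eta')\,(\varphi E_1)(\eta-\eta')\,d\eta'.$$

The argument of $E_1(\eta')E_1(\eta-\eta')/E_2(\eta)$ is the time integral of
$$\langle\xi'\rangle+\langle\xi''\rangle-2\big\langle\tfrac{\xi'+\xi''}2\big\rangle=O\big((t+T_0)^{-3}\big),$$
where $\xi'=\eta'-t$, $\xi''=\eta-\eta'-t$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. It is therefore $O(T_0^{-2})$.

Fix $T_0$ so large that the integrand below lies in a narrow sector. From now on constants may depend on $T_0$. At $t_*=1/h$,
$$\Big|E_2(t_*)\int_0^{t_*}E_2^{-1}\,r\,\mathcal Q(U^L)\,dt\Big|\gtrsim\varepsilon^2h^{-1/2}\int_0^{t_*}t^{3/2}dt\;(\varphi*\varphi)(\eta).$$
The $L^2_\eta$ norm of this term is at least $c\varepsilon^2h^{-3}$.

**The errors.** For $t\le1/h$, (3.3), (3.4), (4.7) and (6.3) show that $\|U\|$, $\|\partial_xU\|$, $\|U\|_\infty$, $\|U^L\|_\infty$ and $\|V\|_\infty$ are $O(\varepsilon h^{-1/2})$. With the original fluxes of (2.2), it follows that
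$$\|\mathbf F^1\|+\|\mathbf F^0\|+\|V\partial_xU\|\lesssim\varepsilon^2/h .$$
On the $k=2$ characteristics, (6.1) then gives $\|X+|\hat w|\|_{L^2_\eta}\lesssim r^{7/2}\varepsilon^2/h$. By part (a) and (1.2), $\|U-U^L\|\lesssim\varepsilon^2h^{-3}+\varepsilon$.

Write $\delta_*=\varepsilon h^{-5/2}$. In $L^2_\eta$, the source in the equation (6.2) for $Z_+$ differs from $r\mathcal Q(U^L)$ by
$$O\Big(\big(r(\delta_*+h^{1/2})+r^{1/2}\big)\varepsilon^2/h\Big).$$
This bound includes the cubic part of $\varpi$. Since $|E_2(t_*)/E_2(t)|\lesssim(hr)^{-1/2}$, its contribution to $Z_+(t_*)$ is $O((\delta_*+h^{1/2})\varepsilon^2h^{-3})$.

For small $\delta_*$ and $h$, the resonant term dominates. As $|Z_+|\lesssim|\hat U|$, the claim follows. ∎

### Proof of Proposition 4

The solution is independent of $x$, so $R_2=0$. Suppose that $\sup_t\|z\|_{H^2}\lesssim\varepsilon$ along a sequence, and set
$$\mathcal Z_\pm(s,m)=\varepsilon^{-1}z_\pm(s/\varepsilon,\ m+s/\varepsilon).$$
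These functions are bounded in $L^\infty_sH^2$. Since $q''(0)=P''(1)+2$ and $\nu/\varepsilon\to0$, (5.1) gives, in $L^\infty_sL^2$,
$$\partial_s\mathcal Z_-=\tfrac{P''(1)+2}8\,\partial_m(\mathcal Z_++\mathcal Z_-)^2+o(1),\qquad \varepsilon\partial_s\mathcal Z_+-2\partial_m\mathcal Z_+=o(1).$$
The second equation and the $L^2$ bound show that $\mathcal Z_+\rightharpoonup0$. Multiplying that equation by $\mathcal Z_+$ shows that $\partial_m(\mathcal Z_+^2)\to0$ in distributions.

By the first equation, a subsequence of $\mathcal Z_-$ converges locally uniformly. The limit is a global $L^\infty_sH^2$ solution of the inviscid Burgers equation, with nonzero compactly supported data. This is impossible, because its characteristics cross in finite time. ∎

## References

[1] P. Antonelli, M. Dolce, P. Marcati, *Linear stability analysis of the homogeneous Couette flow in a 2D isentropic compressible fluid*, Ann. PDE 7 (2021); arXiv:2101.01696.

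[2] J. Bedrossian, P. Germain, N. Masmoudi, *On the stability threshold for the 3D Couette flow in Sobolev regularity*, Ann. of Math. 185 (2017).

[3] J. Goodman, R. Rafikov, *Planetary torques as the viscosity of protoplanetary disks*, Astrophys. J. 552 (2001).

[4] F. Huang, R. Li, L. Xu, *Nonlinear stability threshold for compressible Couette flow*, arXiv:2409.01142.

[5] Ya. Kanel', *On a model system of equations of one-dimensional gas motion*, Differ. Uravn. 4 (1968).

[6] S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1983.

[7] M. Li, C. Wang, Z. Zhang, *Nonlinear stability of 2-D Couette flow for the compressible Navier–Stokes equations at high Reynolds number*, arXiv:2508.07291.

[8] R. Li, F. Wang, L. Xu, Z. Zhang, *Nonlinear stability threshold for 3D compressible Couette flow*, arXiv:2605.07538.

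[9] R. Li, G. Wang, X. Song, L. Xu, *Limiting pointwise decay for the compressible isentropic Navier–Stokes equations*, arXiv:2609.11707.
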